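\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\mg}{M_{1/2}}
\newcommand{\mgut}{M_{\rm GUT}}
\newcommand{\mhu}{m_{H_u}^2}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{\bf Multi-TeV Scalars Can Be Natural in Supergravity\\
Even When the Couplings Are Varied}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The focus point makes the weak scale insensitive to multi-TeV scalar masses only while the top Yukawa coupling is held fixed. We construct supergravity boundary conditions for which, at one loop, the Higgs soft mass is also stationary in the top Yukawa coupling, the unified gauge coupling and the unification scale. With all of these counted, the fine-tuning parameter is $4\mu^2/m_Z^2+2$ for arbitrary stop masses and mixing. The scalar mass may remain an independent, even universal, parameter if $A_0$ is tied to non-universal gaugino masses, and we prove that it is impossible to leave all three soft scales independent. A sum rule shows that every solution has a heavy electroweak gaugino, whose mass is set by the stop spectrum.
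\end{abstract}

Supersymmetry protects the weak scale from the ultraviolet, but leaves it sensitive to the superpartner masses. In the minimal supersymmetric standard model, a 125 GeV Higgs boson calls for top squarks of at least a few TeV~\cite{Slavich}. If these masses are generated at a high scale, the observed $Z$ mass ordinarily requires a cancellation to one part in a thousand or better.

Feng, Matchev and Moroi (FMM) found an exception~\cite{FMM} (see also Ref.~\cite{CCN}). For a top quark mass near the measured one, the renormalization group (RG) trajectories of $\mhu$ focus at the weak scale, and a universal scalar mass $m_0$ of 2 TeV costs little fine-tuning. They also stated the limit of this result. If the top Yukawa coupling $Y_t$ is counted as a fundamental parameter, their bound falls to $m_0\simeq 500$--$800$ GeV. Romanino and Strumia argued that $Y_t$ and the strong coupling must be counted, and concluded that heavy scalars are unnatural~\cite{RS}. Here we show that this obstacle can be removed. There are boundary conditions for which the sensitivities to the scalar mass, the gaugino mass, $Y_t$, the gauge coupling and the unification scale cancel together, however heavy the stops are.

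We use the measure of FMM with a longer list of parameters:

\noindent (1) Soft terms are specified at the unification scale $\mgut$. A subscript 0 marks values there, and other parameters are evaluated at a fixed scale $Q$ near the stop masses. We take
\begin{equation}
m_{i,0}^2=\nu_i\,m_0^2\ ,\qquad M_{a,0}=r_a\mg\ ,\qquad A_{t,0}=A_0\ .
\end{equation}
The real numbers $\nu_i$ and $r_a$ are fixed by the theory and do not depend on the couplings. We allow $m_0^2<0$, as in Ref.~\cite{FRS}. The hypercharge trace ${\rm Tr}(Ym^2)$ is taken to vanish, which holds for SU(5)-symmetric sfermion masses and equal Higgs masses.

\noindent (2) We use one-loop RG equations, neglect all Yukawa couplings except $Y_t$, and impose the tree-level condition for $\tan\beta\gg1$,
\begin{equation}
\mhu=-\delta\ ,\qquad \delta\equiv\mu^2+\tfrac12 m_Z^2\ .
\label{ewsb}
\end{equation}
These are the approximations of the analytic arguments in Refs.~\cite{FMM,FS}. The parameter $B_0$ drops out in this limit.

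\noindent (3) The fundamental parameters are $\mu_0$, the soft scales, and
\begin{equation}
Y_0\equiv Y_t(\mgut)\ ,\qquad g_0\equiv g_{1,2,3}(\mgut)\ ,\qquad \mgut\ .
\label{new}
\end{equation}
There may be one soft scale ($m_0$ and $A_0$ tied to $\mg$), two (only $A_0$ tied to $\mg$), or three ($m_0$, $\mg$ and $A_0$ independent, as in FMM).

\noindent (4) The fine-tuning parameter is~\cite{BG}
\begin{equation}
c=\max_p c_p\ ,\qquad c_p=\left|\frac{\partial\ln m_Z^2}{\partial\ln |p|}\right| ,
\end{equation}
where $p$ runs over all the parameters of step (3).

Fixed ratios, as in step (1), are assumed in every focus point model. Feng and Sanford added large $A$-terms and obtained a 125 GeV Higgs boson with percent-level tuning~\cite{FS}. Non-universal gaugino masses give a focus point in $\mg$~\cite{gaugino}, and the general one-loop focusing condition is given in Ref.~\cite{DQW}. These constructions cancel sensitivities to mass parameters, and not to the parameters of Eq.~(\ref{new}).

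Two earlier ideas come closer. Derm\'{\i}\v{s}ek and Kim showed that negative stop masses squared at $\mgut$ reduce fine-tuning, and Derm\'{\i}\v{s}ek noted that they also reduce the sensitivity to $Y_t$, because the top loop changes sign during the running~\cite{DK}. Our solutions make that cancellation exact. In TeV-scale mirage mediation, $\mhu$ vanishes at the mirage scale for any $Y_t$~\cite{mirage}. This relies on anomaly-mediated terms that track the couplings, which step (1) excludes, and $\mhu$ is still running at the stop scale. We know of no earlier work in which all three sensitivities of Eq.~(\ref{new}) are cancelled.

We now state the results. For numbers we take $Q\simeq3$ TeV, $L\equiv\ln(\mgut/Q)=29.2$ and $g_0^2L/8\pi^2=0.175$, so that $g_{1,2,3}=0.47,\,0.63,\,1.00$. The top Yukawa coupling enters through
\begin{equation}
\rho\equiv1-q\equiv\exp\left[-\frac{6}{8\pi^2}\int_Q^{\mgut}Y_t^2\,d\ln Q'\right].
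\end{equation}
We allow $0.6\le q\le 2/3$, that is, $0.805\le Y_t\le0.849$. The lower end corresponds to the measured top mass at this order, and the upper end is the focusing condition of FMM.

\noindent (A) {\em With one soft scale, every stop sector can be natural.} For any $m_{Q_3}$, $m_{U_3}$, $A_t$ and $\mu$ with $m_{Q_3}^2+m_{U_3}^2+A_t^2>\delta$, there are boundary conditions that reproduce these values and give
\begin{equation}
c=\frac{4\mu^2}{m_Z^2}+2\ .
\label{main}
\end{equation}
Thus $c<25$ for $|\mu|<218$ GeV, and $c<50$ for $|\mu|<315$ GeV.

\noindent (B) {\em The scalar mass can be kept independent.} With two soft scales there are one-parameter families of boundary conditions for which Eq.~(\ref{main}) holds, $c_{m_0}=0$, and all sfermion masses squared at $Q$ are positive. Two examples are given in Table~\ref{tab}. In model I all scalars have a common mass at $\mgut$.

\noindent (C) {\em This is the most that can be done.} With three soft scales, $c$ grows at least quadratically with the stop and gaugino masses, whatever the $\nu_i$ and $r_a$. Moreover, for any number of soft scales,
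\begin{equation}
c\ \ge\ \frac{1.2}{m_Z^2}\left|\,m_{Q_3}^2+m_{U_3}^2+\mhu+A_t^2-\frac{g_2^2M_2^2+\frac15g_1^2M_1^2}{Y_t^2}\right| .
\label{bound}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
 & Model I & Model II\\
\hline
$q$ & $2/3$ & $0.6$\\
$r_1:r_2:r_3$ & $20:-7.18:1$ & $-15:-4.71:1$\\
$A_0/\mg$ & $-11.18$ & $-8.77$\\
$m^2_{i,0}/\mg^2$ for $Q,U,E$ & $-8.09$ & $-7.98$\\
$m^2_{i,0}/\mg^2$ for $D,L$ & $-8.09$ & $0$\\
$m^2_{i,0}/\mg^2$ for $H_u,H_d$ & $-8.09$ & $-6.84$\\
\hline
$M_1,\ M_2,\ M_3$ & $18.6,\ -12.2,\ 4.2$ & $-13.9,\ -8.0,\ 4.2$\\
$m_{Q_3},\ m_{U_3},\ A_t$ & $5.9,\ 2.8,\ -7.9$ & $2.6,\ 3.1,\ -6.0$\\
$A_t/\sqrt{m_{Q_3}m_{U_3}}$ & $-1.93$ & $-2.13$\\
lightest other squark, slepton & $2.3,\ 10.5$ & $4.5,\ 8.3$\\
$m_{H_d}$ & $10.5$ & $6.4$\\
\hline
$c$ for $\mu=200$ GeV & 21 & 21\\
$c_{Y_0}$ for the same stops and $M_a=0$ & 17000 & 7600\\
\hline
\end{tabular}
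\caption{\small Two solutions with independent $m_0$ and $\mg$. Masses at $Q$ are in TeV, for $\mg=2$ TeV. The ratios and masses are for $\delta\to0$, and move by less than 1\% for $\mu=200$ GeV. The last row is Eq.~(\ref{scalar}).}
\label{tab}
\end{table}

These results follow from two identities, which express the sensitivities to the couplings through the weak-scale spectrum alone. Let $\sigma=\ln(\mgut/Q')/L$ run from 0 to 1, and define
\begin{equation}
x_a=\frac{g_a^2L}{8\pi^2}\ ,\qquad y=\frac{Y_t^2L}{8\pi^2}\ ,\qquad
\Sigma=\mhu+m_{U_3}^2+m_{Q_3}^2\ .
\end{equation}
With a prime for $d/d\sigma$, the RG equations are~\cite{Martin}
\begin{align}
x_a'&=-b_ax_a^2\ , & M_a'&=-b_ax_aM_a\ ,\nonumber\\
y'&=y\Bigl(\sum_ak_ax_a-6y\Bigr)\ , & A_t'&=-6yA_t-\sum_ak_ax_aM_a\ ,\label{rge}\\
(\mu^2)'&=\mu^2\bigl(3x_2+\tfrac35x_1-3y\bigr)\ , &
(m_i^2)'&=-n_iy(\Sigma+A_t^2)+4\sum_aC_a^ix_aM_a^2\ .\nonumber
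\end{align}
Here $b_a=(33/5,1,-3)$ and $k_a=(13/15,3,16/3)$. The $C_a^i$ are the quadratic Casimirs, with $C_1^i$ equal to $3/5$ of the squared hypercharge. The $n_i$ are $3,2,1$ for $H_u,U_3,Q_3$ and zero otherwise. Summing over these three fields gives $\Sigma'=-6y(\Sigma+A_t^2)+2\sum_ak_ax_aM_a^2$.

The solution is known~\cite{ILM}, but we need a form that isolates $Y_0$. Put $z=x_a(0)$, $u_a=(1+b_az\sigma)^{-1}$ and $E=\prod_au_a^{-k_a/b_a}$. Then
\begin{equation}
x_a=zu_a\ ,\quad M_a=M_{a,0}u_a\ ,\quad y=\frac{y_0E}{N}\ ,\quad N=1+6y_0\int_0^\sigma E\ ,
\end{equation}
so that $N'=6yN$ and $\rho=1/N(1)$. Without the Yukawa terms, $A_t$ and $\Sigma$ would be $\hat A=A_0-\gamma$ and $\hat\Sigma=\Sigma_0+\kappa$, where
\begin{equation}
\gamma(\sigma)=\sum_a\frac{k_a}{b_a}M_{a,0}(1-u_a)\ ,\qquad
\kappa(\sigma)=\sum_a\frac{k_a}{b_a}M_{a,0}^2(1-u_a^2)\ .
\end{equation}
The differences $\alpha=\hat A-A_t$ and $V=\hat\Sigma-\Sigma$ vanish at $\sigma=0$ and obey $\alpha'=6yA_t$ and $V'=6y(\Sigma+A_t^2)$. It follows that
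\begin{equation}
(N\alpha)'=N'\hat A\ ,\qquad \bigl[N(V+\alpha^2)\bigr]'=N'(\hat\Sigma+\hat A^2)\ .
\end{equation}
Define the average $\av{f}=\int_0^1Ef\big/\!\int_0^1E$. Integrating to $\sigma=1$, we find
\begin{equation}
\alpha=qa\ ,\qquad V=qw-q^2a^2\ ,\qquad a\equiv\av{\hat A}\ ,\qquad w\equiv\av{\hat\Sigma+\hat A^2}\ .
\label{V}
\end{equation}
The average does not involve $Y_0$, so all dependence on $Y_0$ is through $q$.

It is convenient to introduce the following linear and quadratic forms in the gaugino masses:
\begin{equation}
G=\gamma(1),\quad K=\kappa(1),\quad \Gamma=G-\av{\gamma},\quad
W=K-\av{\kappa}-\av{\gamma^2}+\av{\gamma}^2 .
\end{equation}
In these terms $a=A_0-G+\Gamma$ and $w=\Sigma_0+K-W+a^2$. The weak-scale parameters are
\begin{gather}
A_t=\rho a-\Gamma\ ,\qquad \Sigma=W+\rho w-\rho(1+q)a^2\ ,\label{weak}\\
m_i^2=m_{i,0}^2+\sum_aC_a^i\eta_aM_{a,0}^2-\frac{n_i}{6}V\ ,\qquad
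\eta_a=\frac{2}{b_a}\bigl[1-u_a(1)^2\bigr]\ .\label{masses}
\end{gather}
We write $H$ for the sum over $a$ in Eq.~(\ref{masses}) when $i=H_u$.

The first identity comes from differentiating Eq.~(\ref{V}), using $\partial q/\partial\ln Y_0=2q\rho$. This gives $\partial\mhu/\partial\ln Y_0=-q\rho(w-2qa^2)$, which by Eq.~(\ref{weak}) is
\begin{equation}
\frac{\partial\mhu}{\partial\ln Y_0}=-q\,\Delta_Y\ ,\qquad
\Delta_Y\equiv\Sigma-W+(A_t+\Gamma)^2\ .
\label{id1}
\end{equation}

The second identity is a sum rule. In Eqs.~(\ref{rge}), the parameters $Y_0$, $g_0$ and $L$ appear only in the products $Y_0^2L$ and $g_0^2L$. Any weak-scale mass parameter therefore satisfies
\begin{equation}
\frac{\partial}{\partial\ln Y_0}+\frac{\partial}{\partial\ln g_0}
=2\frac{\partial}{\partial\ln L}=2L\frac{\partial}{\partial\ln\mgut}\ .
\label{sum}
\end{equation}
Increasing $L$ at fixed boundary values just extends the same trajectory, so $\partial/\partial\ln L$ is given by the RG equation at $\sigma=1$:
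\begin{equation}
\frac{\partial\mhu}{\partial\ln L}=-3y(1)\,\Delta_L\ ,\quad
\Delta_L\equiv\Sigma+A_t^2-\Lambda\ ,\quad
\Lambda\equiv\frac{g_2^2M_2^2+\frac15g_1^2M_1^2}{Y_t^2}\ .
\label{id2}
\end{equation}
The familiar leading logarithm, evaluated with weak-scale masses, is thus the exact one-loop sum of the sensitivities to the couplings. No relation among the boundary values can alter it. We also see that $\mhu$ is stationary in all three parameters of Eq.~(\ref{new}) if and only if
\begin{equation}
\Delta_Y=\Delta_L=0\ .
\label{cond}
\end{equation}

The only integrals needed are the first and second moments of the $u_a$. For $z=0.175$ we have $E(1)=6.7401$, and the five-point Gauss--Legendre rule gives $\int_0^1E=2.8103$ and
\begin{gather}
\av{u_a}=(0.59217,\ 0.89922,\ 1.58641)\ ,\nonumber\\
\av{u_au_b}-\av{u_a}\av{u_b}=
\begin{pmatrix}0.01579&0.00485&-0.03655\\ 0.00485&0.00153&-0.01192\\ -0.03655&-0.01192&0.09845\end{pmatrix}.
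\end{gather}
As a check, the same rule reproduces the exact integrals of $E'$ and $(Eu_3)'$ to two parts in $10^5$. It follows that $y(1)=qE(1)/(6\int_0^1E)=0.39973\,q$ and $\eta_a=(0.23778,\,0.55138,\,2.2881)$. In units of $\mg$,
\begin{align}
G&=0.07038\,r_1+0.44681\,r_2+1.9649\,r_3\ ,\nonumber\\
\Gamma&=0.01683\,r_1+0.14448\,r_2+0.9224\,r_3\ ,\nonumber\\
K&=0.10304\,r_1^2+0.82707\,r_2^2+6.1016\,r_3^2\ ,\nonumber\\
W&=0.01957\,r_1^2+0.24373\,r_2^2+2.9191\,r_3^2\nonumber\\
&\qquad-0.00382\,r_1r_2-0.01707\,r_1r_3-0.1272\,r_2r_3\ ,\label{forms}\\
H&=0.03567\,r_1^2+0.41354\,r_2^2\ ,\nonumber\\
q\Lambda&=0.008749\,r_1^2+0.26987\,r_2^2\ .\nonumber
\end{align}

The couplings also affect $m_Z$ through $\mu^2=\mu_0^2\,\rho^{1/2}u_2(1)^{-3}u_1(1)^{-1/11}$. Its logarithmic derivatives are
\begin{equation}
\frac{\partial\ln\mu^2}{\partial\ln Y_0}=-q\ ,\quad
\frac{\partial\ln\mu^2}{\partial\ln L}=0.496-1.199\,q\ ,\quad
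\frac{\partial\ln\mu^2}{\partial\ln g_0}=0.991-1.398\,q\ .
\label{mu}
\end{equation}
All are less than 1 in magnitude. When Eq.~(\ref{cond}) holds, $c_{Y_0}$, $c_{g_0}$ and $c_{\mgut}$ are therefore smaller than $c_{\mu_0}=4\mu^2/m_Z^2$. If in addition $\mhu$ is proportional to $\mg^2$, then $c_{\mg}=4\delta/m_Z^2$ is the largest coefficient, and Eq.~(\ref{main}) follows.

The identities show why the known focus points fail this test. When gaugino masses are negligible, as in the solutions of Refs.~\cite{FMM,FS}, $W=\Gamma=0$ and
\begin{equation}
c_{Y_0}=\frac{2q\,(m_{Q_3}^2+m_{U_3}^2+A_t^2)}{m_Z^2}-q\ .
\label{scalar}
\end{equation}
Gaugino focus points with $A_0=0$ and $\Sigma_0\ge0$ fail as well. For these, $w-2qa^2\ge K-W-\frac13(G-\Gamma)^2\ge2.8\,M_{3,0}^2$. Hence $c_{Y_0}\ge0.28\,M_3^2/m_Z^2$, which is about 180 for a 2.3 TeV gluino. Nor can minimal supergravity be rescued by adjusting $A_0$. For a universal scalar mass of either sign, $\mhu=\Delta_Y=0$ implies $K-W-3H=(2q-1-\frac32q^2)a^2\le0$, whereas $r_a=1$ gives $K-W-3H=2.65$.

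To prove (A), fix the stop parameters and set $\mhu=-\delta$, so that $\Sigma+A_t^2>0$. Choose any ratio $0\le M_{1,0}/M_{2,0}\le4$, take $M_{2,0}A_t\ge0$, and normalize $M_{2,0}$ so that $\Lambda=\Sigma+A_t^2$. Then $\Delta_L=0$, and
\begin{equation}
\Delta_Y=\Lambda+2A_t\Gamma+\Gamma^2-W\ .
\end{equation}
This is a quadratic polynomial in $M_{3,0}$, with leading coefficient $0.9224^2-2.9191<0$. At $M_{3,0}=0$ we have $A_t\Gamma\ge0$, so that
\begin{equation}
\Delta_Y\ge\Lambda-W\ge0.16\,M_{2,0}^2-0.0065\,M_{1,0}^2>0\ .
\end{equation}
There are therefore two real, nonzero roots, and either satisfies Eq.~(\ref{cond}). The remaining scalar masses squared at $Q$ may be given any positive values for which the hypercharge trace vanishes. Since $\rho\ne0$, Eqs.~(\ref{weak}) and (\ref{masses}) can be inverted to give the boundary values. Fixing their ratios defines a model with one soft scale, which proves (A).

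For (B), we separate the dependence on $m_0$ from that on $\mg$:
\begin{equation}
\mhu=\Bigl[m_{H_u,0}^2-\frac q2\Sigma_0\Bigr]+\frac q2\bigl[P-\rho a^2\bigr]\ ,\qquad
P\equiv\frac{2H}{q}-K+W\ .
\label{split}
\end{equation}
We also have $\Delta_L-\Delta_Y=R-2\rho a\Gamma$, where $R\equiv W+\Gamma^2-\Lambda$. The conditions $c_{m_0}=0$, $\mhu=-\delta$ and Eq.~(\ref{cond}) are then equivalent to
\begin{align}
m_{H_u,0}^2&=\tfrac12q\,\Sigma_0\ , &
\Sigma_0&=(2q-1)a^2-K+W\ ,\label{B1}\\
\rho a^2&=P+2\delta/q\ , &
R&=2\rho a\Gamma\ .\label{B2}
\end{align}
The first of these is the focus point of FMM, and universal masses satisfy it at $q=2/3$. The second locates the natural value of $m_0^2/\mg^2$, and the third fixes $A_0/\mg$. Taking $a<0$ and $r_3=1$, we are left with one equation for $r_2$ at each $r_1$:
\begin{equation}
\Phi\equiv R+2\Gamma\sqrt{\rho\,(P+2\delta/q)}=0\ .
\end{equation}

In model I, $q=2/3$ and $r_1=20$, so that $\Gamma=1.2589+0.14448\,r_2$ and
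\begin{equation}
R=6.742+0.1602\,r_2-0.14020\,r_2^2\ ,\quad P=5.890-0.2035\,r_2+0.65726\,r_2^2\ .
\end{equation}
For $\delta=0$, $\Phi(-7.3)=-0.36$ and $\Phi(-7.1)=0.25$. The root is $r_2=-7.182$, where $a=-11.13$ and $\Sigma_0=-24.28$.

In model II, $q=0.6$ and $r_1=-15$, so that $\Gamma=0.6700+0.14448\,r_2$ and
\begin{equation}
R=4.747+0.1237\,r_2-0.18518\,r_2^2\ ,\quad P=5.044-0.0699\,r_2+0.79511\,r_2^2\ .
\end{equation}
Now $\Phi(-4.8)=-0.26$ and $\Phi(-4.6)=0.29$. The root is $r_2=-4.707$, where $a=-7.58$ and $\Sigma_0=-22.81$. Here Eq.~(\ref{B1}) requires the Higgs masses squared to be $6/7$ of the stop masses squared at $\mgut$.

The sign changes are far larger than the quadrature error. Both roots are simple, with $d\Phi/dr_2\simeq3$, so they persist for small $\delta/\mg^2$ and for nearby $r_1$ and $q$. Inserting them in Eq.~(\ref{masses}), with $V=q^2a^2$, gives
\begin{equation}
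(m_{Q_3}^2,\,m_{U_3}^2,\,m_D^2)/\mg^2=
\begin{cases}(8.71,\ 1.98,\ 1.30)&\text{(I)}\\ (1.67,\ 2.44,\ 6.62)&\text{(II)}\end{cases}
\end{equation}
and every other sfermion has $m_i^2>5\mg^2$. This proves (B).

For (C), suppose that $\mhu$ vanishes together with its logarithmic derivatives with respect to $m_0$, $\mg$, $A_0$, $Y_0$ and $g_0$. Then Eqs.~(\ref{B1}) and (\ref{B2}) hold with $\delta=0$, and they imply
\begin{equation}
R+P=\rho a(2\Gamma+a)\ .
\label{nogo}
\end{equation}
By Eq.~(\ref{split}), the derivative with respect to $\ln A_0$ is $-q\rho aA_0$, so either $a=0$ or $A_0=0$. In the first case the right side of Eq.~(\ref{nogo}) vanishes. In the second, $a=\Gamma-G$ and it equals $\rho[(G-2\Gamma)^2-\Gamma^2]$. In both cases, by the Cauchy--Schwarz inequality, it is at most
\begin{equation}
0.4\,(G-2\Gamma)^2\le0.002\,r_1^2+0.03\,r_2^2+0.02\,r_3^2\ .
\end{equation}
The left side is smallest at $q=2/3$. Applying $2|r_ar_b|\le r_a^2+r_b^2$ to its cross terms gives
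\begin{equation}
R+P\ge0.027\,r_1^2+0.50\,r_2^2+0.57\,r_3^2\ .
\end{equation}
Hence all $M_{a,0}$ vanish, and Eqs.~(\ref{B1}) and (\ref{B2}) then force $A_0=\Sigma_0=m_{H_u,0}^2=0$.

The six functions assumed to vanish are continuous and homogeneous, of mass dimension two, in $m_{H_u,0}^2$, $\Sigma_0$, $A_0$ and $M_{a,0}$. Their only common zero is the origin. By compactness, the largest of their magnitudes exceeds a fixed positive multiple of $|\Sigma|+A_t^2+\sum_aM_a^2$. On the other hand, by Eqs.~(\ref{ewsb}) and (\ref{mu}), none exceeds $(c+1)m_Z^2$. This gives the quadratic growth of $c$.

Finally, apply the sum rule of Eq.~(\ref{sum}) to $m_Z^2$. With Eqs.~(\ref{id2}) and (\ref{mu}),
\begin{equation}
\max(c_{Y_0},c_{g_0})\ge\left|\frac{\partial\ln m_Z^2}{\partial\ln L}\right|
\ge\frac{6y(1)|\Delta_L|-0.61\,\mu^2}{m_Z^2}\ .
\end{equation}
Since $\mu^2/m_Z^2\le c/4$ and $6y(1)\ge1.43$, Eq.~(\ref{bound}) follows.

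This bound is a prediction for colliders. If the stops are heavy and $c$ is small, then
\begin{equation}
g_2^2M_2^2+\tfrac15g_1^2M_1^2\simeq Y_t^2\,(m_{Q_3}^2+m_{U_3}^2+A_t^2)\ .
\label{wino}
\end{equation}
Unless the bino is much heavier than the wino, the wino is about twice as heavy as degenerate unmixed stops, and about three times as heavy for $|A_t|=2m_{\tilde t}$. Naturalness then bounds only the Higgsinos, which are nearly pure and nearly degenerate. Finding a light wino and bino along with multi-TeV stops would exclude a small $c$ for all boundary conditions of step (1).

We have not computed the Higgs mass. Result (A), however, covers every stop sector, including those that give 125 GeV. Both models of Table~\ref{tab} have few-TeV stops with nearly maximal mixing, the region in which this value is obtained with the lightest stops~\cite{Slavich}. They also satisfy the usual weak-scale condition $A_t^2<3\Sigma$ against color breaking. Because scalar masses squared are negative at high scales, the electroweak vacuum is expected to be metastable. Such vacua can be very long-lived~\cite{tachyon}, but we have not evaluated the lifetime for these models.

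The solutions are stable under small corrections. At fixed $M_{1,0}$ and $M_{3,0}$, the Jacobian of Eqs.~(\ref{B1}) and (\ref{B2}) with respect to $m_{H_u,0}^2$, $\Sigma_0$, $a$ and $r_2$ is proportional to $a\,d\Phi/dr_2$, which is nonzero. By the implicit function theorem, any sufficiently small smooth correction to $m_Z^2$ can be absorbed by shifting these four quantities, with the cancellations in $m_0$, $Y_0$ and $g_0$ preserved. Two-loop running, thresholds and finite $\tan\beta$ give smooth corrections. We have not calculated them, and they may move the entries of Table~\ref{tab} appreciably.

Some sensitivity will return beyond our approximation. The sum rule holds only at one loop. A next-to-leading term $F(y_0,z)/L$ in $\mhu$ leaves a derivative $-F/L^2$ with respect to $\ln\mgut$, and by dimensional analysis a similar one with respect to $\ln\mg$. These are smaller by $1/L$ than the correction itself. At finite $\tan\beta$ there is also $c_{B_0}\simeq c_{\mu_0}|BB_0|/m_A^2$, which is harmless for $|B|$ and $|B_0|$ below $m_A$. In (A), $m_A$ is free and this is compatible with moderate $\tan\beta$. In models I and II it points to $\tan\beta\sim30$--$50$, where the bottom Yukawa coupling should be restored.

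Two limitations concern the measure itself. First, the ratios $r_a$, $\nu_i$ and $A_0/\mg$ have been solved for, not derived from a theory of supersymmetry breaking. As for any focus point, varying them would restore a large $c$. The same is true of varying the three gauge couplings separately, which unification forbids. Second, $c$ is a local measure, and a stationary point need not occupy a large volume of parameter space~\cite{Casas}. In model II, $c<25$ holds only for $m_0^2$ within a few parts per thousand of the tabulated value. The gain for finite variations is nevertheless substantial. By Eq.~(\ref{V}), changing $q$ to $\tilde q$ shifts $\mhu$ by exactly $\frac12a^2(\tilde q-q)^2$. In model II, $Y_0$ must then change by more than 1\% to shift $m_Z^2$ by its own size. For the same stops in Eq.~(\ref{scalar}), a change of 0.013\% suffices.

In conclusion, the naturalness of multi-TeV scalars need not depend on excluding the top Yukawa coupling from the fundamental parameters. At one loop there are supergravity boundary conditions for which the fine-tuning is set by the Higgsino mass alone, with $Y_t$, the unified gauge coupling and the unification scale all counted. The focus point in $m_0$ survives. The price is non-universal gaugino masses, a relation between $A_0$ and $\mg$, and negative scalar masses squared at the high scale in our examples. It remains to find a theory that produces such boundary conditions, and any such theory must satisfy Eq.~(\ref{wino}).

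\end{document}
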